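\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{remark}[thrm]{Remark}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\W{\mathcal{W}}
\def\C{\mathcal{C}}
\def\F{\mathcal{F}}
\def\cc{\mathfrak{c}}
\def\ee{\mathfrak{e}}
\def\Var{\mathrm{Var}}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}

\begin{document}
\allowdisplaybreaks
\title{Wasserstein asymptotics for supercritical branching Brownian motions and superprocesses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find the exact asymptotics of the quadratic Wasserstein distance between the normalized population of a supercritical branching Brownian motion or super-Brownian motion on a closed manifold and the volume measure. The result covers every dimension $d$ and every growth rate $a$, including all borderline cases. If $\lambda_1$ is the spectral gap, the phase transition occurs at $a=\max\{d,2\}\lambda_1$ for branching Brownian motion and at $a=\max\{d-2,2\}\lambda_1$ for super-Brownian motion. In high dimensions this differs from the threshold $a=2\lambda_1$ of the spatial central limit theorems.
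\end{abstract}

\medskip
\noindent{\bf AMS Subject Classifications (2020)}: Primary 60J68, 60J80; Secondary 49Q22, 60F05, 60G57

\medskip
\noindent{\bf Keywords and Phrases}: Branching Brownian motion, supercritical superprocess, optimal matching, Wasserstein distance, stationary coupling.

\section{Introduction}

Asmussen and Hering \cite{AH} proved that the normalized population of a supercritical branching diffusion converges to a deterministic measure. The study of the error in such laws of large numbers goes back to Kesten and Stigum \cite{KS}, who considered finitely many types. Adamczak and Mi{\l}o\'s \cite{AM} treated branching Ornstein--Uhlenbeck processes. Ren, Song and Zhang obtained central limit theorems for general symmetric branching Markov processes in \cite{RSZ1} and for superprocesses in \cite{RSZ2,RSZ3}. These theorems describe the population through finitely many test functions, and their form depends on whether the growth rate is below, at or above twice the spectral gap. They do not say how far the population as a whole is from its limit.

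For independent points, that question is the optimal matching problem. Ajtai, Koml\'os and Tusn\'ady \cite{AKT} discovered the logarithmic correction in dimension two. Following a prediction in \cite{CLPS}, Ambrosio, Stra and Trevisan \cite{AST} showed that the mean quadratic cost of transporting $n$ uniform points to the volume of a closed surface of unit area is asymptotic to $(\log n)/(4\pi n)$. In dimensions $d\ge3$, Goldman and Trevisan \cite{GT} proved convergence of the rescaled cost on the cube, and Huesmann and Sturm \cite{HS} constructed the optimal coupling in infinite volume. Huesmann and Wachtel \cite{HW} recently proved that the limiting costs for several boundary conditions agree. Weakly dependent samples were studied in \cite{Bo,CM}. For the occupation measure of a single diffusion, see \cite{WZ} for $d\le3$, \cite{TWZ} for $d=4$ and \cite{MT} for $d\ge5$.

Our aim is to solve the quadratic matching problem for branching populations. As far as we know, even the order of magnitude of the cost has not been determined before. The central limit theorems do not give it, since the cost may come from scales that shrink as the population grows. The results on weakly dependent samples do not give it either, since the positions of the early ancestors may dominate the cost forever. We show that the microscopic and the macroscopic contributions add up, and we identify each of them.

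The rest of this section describes the models and states the theorem. Section 2 collects moment bounds, transport estimates and a local limit. The theorem is proved in Section 3.

\subsection{Spatial motion}

Let $M$ be a smooth, connected, closed Riemannian manifold of dimension $d\ge1$, with distance $\rho$ and volume measure $m$. We assume $m(M)=1$ and identify a function $f$ with the measure $fm$. The spatial motion is Brownian motion with generator $\Delta$, semigroup $P_t$ and transition density $p_t$. Let $0=\lambda_0<\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of $-\Delta$, with real orthonormal eigenfunctions $\phi_0=1,\phi_1,\dots$, and let $n_1$ be the multiplicity of $\lambda_1$. For a finite signed measure $\theta$, put
$$
\la f,\theta\ra:=\int f\,d\theta,\qquad \hat\theta(k):=\la\phi_k,\theta\ra,\qquad \|\theta\|_{-1}^2:=\sum_{k\ge1}\frac{\hat\theta(k)^2}{\lambda_k}.
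$$
This seminorm ignores multiples of $m$. The total mass of a positive measure $\mu$ is written $\|\mu\|$.

We use the following classical facts; see, for instance, \cite{Ch,AG}.
\begin{description}
\item[(a)] $|\nabla_x^jp_t(x,y)|\le Ct^{-(d+j)/2}e^{-\rho(x,y)^2/(Ct)}$ for $0<t\le2$ and $j=0,1,2$. With the spectral gap, this gives $\|\nabla^jP_tf\|_\infty\le Ct^{-1}e^{-t/C}\|f\|_\infty$ for $t>0$ and $j=1,2$.
\item[(b)] In normal coordinates at any point, $\ell^dp_{\ell^2t}(\ell x,\ell y)\to(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$ as $\ell\to0$, locally uniformly in $t>0$ and $x,y\in\R^d$.
\item[(c)] $\#\{k:\lambda_k\le r\}\sim(2\pi)^{-d}\omega_dr^{d/2}$ as $r\to\infty$, where $\omega_d$ is the volume of the unit ball. The $C^1$ norm of $\phi_k$ grows at most polynomially in $\lambda_k$.
\end{description}

\subsection{Branching models}

We treat two models $X=\{X_t,\F_t,\P_\nu\}$ together, distinguished by a parameter $\kappa$.
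\begin{description}
\item[(B)] {\it Branching Brownian motion, $\kappa=0$.} Each particle is replaced at rate $\beta$, at its current position, by $n$ particles with probability $q_n$. The law $(q_n)$ has finite moments of all orders. We put $a:=\beta\sum(n-1)q_n$ and $\sigma^2:=\beta\sum(n-1)^2q_n$. The state $X_t$ is the counting measure of the particles.
\item[(S)] {\it Super-Brownian motion, $\kappa=2$.} The state $X_t$ is a finite measure, and $\E_\nu e^{-\la f,X_t\ra}=e^{-\la V_t,\nu\ra}$ for bounded $f\ge0$, where
\begin{equation}\label{loglap}
\partial_tV=\Delta V+aV-V^2,\qquad V_0=f.
\end{equation}
We put $\sigma^2:=2$. A quadratic term $bV^2$ reduces to this case on dividing $X$ by $b$.
\end{description}
In both models we assume $a>0$. Define $T_t:=e^{at}P_t$ and
$$
\Gamma(f):=\sigma^2f^2+(2-\kappa)|\nabla f|^2,\qquad \gamma_k:=\la\Gamma(\phi_k),m\ra=\sigma^2+(2-\kappa)\lambda_k.
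$$
For smooth $f$, the process $\la T_{t-r}f,X_r\ra$, $0\le r\le t$, is a martingale whose predictable bracket grows at rate $\la\Gamma(T_{t-r}f),X_r\ra$. In model (S) it is continuous (see \cite[Chapter 7]{Li}). Hence
\begin{equation}\label{var}
\E_\nu\la f,X_t\ra=\la T_tf,\nu\ra,\qquad \Var_\nu\la f,X_t\ra=\int_0^t\la T_{t-r}\Gamma(T_rf),\nu\ra\,dr.
\end{equation}
Let $N_t:=\|X_t\|$. The martingale $e^{-at}N_t$ is bounded in $L^2$, and its limit is denoted by $W_\infty$. If $a>2\lambda_1$, then for the same reason
$$
H_k:=\lim_{t\to\infty}e^{(\lambda_1-a)t}\la\phi_k,X_t\ra,\qquad 1\le k\le n_1,
$$
exists almost surely and in $L^2$.

For $d\ge3$, we attach to each model a stationary random measure $\eta$ on $\R^d$ of intensity one. In model (B), $\eta$ is the Poisson point process. In model (S), $\eta$ is the equilibrium state of critical super-Brownian motion \cite{Da,BCG}, given by
\begin{equation}\label{eta}
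\Psi(f):=-\log\E e^{-\la f,\eta\ra}=\lim_{\tau\to\infty}\int_{\R^d}v(\tau,y)\,dy,\qquad \partial_\tau v=\Delta v-v^2,\quad v(0,\cdot)=f,
\end{equation}
for $f\in C_c^+(\R^d)$. Both random measures are mixing, hence ergodic, under translations. In model (S) this holds because, by infinite divisibility, $\Psi(f)+\Psi(f')-\Psi(f+f')$ lies between zero and the covariance $\int f(-\Delta)^{-1}f'\,dy$.

\subsection{Main result}

For measures $\mu,\mu'$ of equal finite mass on $M$ or on $\R^d$, let $\W^2(\mu,\mu')$ be the infimum, over all couplings, of the integral of the squared distance. Fix a nonzero initial state $\nu$ and let $\P^*:=\P_\nu(\,\cdot\mid W_\infty>0)$. Our object of study is
$$
\C_t:=\W^2(\mu_t,m),\qquad \mu_t:=X_t/N_t.
$$

A {\it stationary coupling} for $\eta$ is a random measure $\Pi$ on $\R^d\times\R^d$ whose law is invariant under diagonal translations, whose first marginal has the law of $\eta$, and whose second marginal is Lebesgue measure. Define
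$$
{\rm cost}(\Pi):=\E\int_{\R^d\times[0,1)^d}|x-y|^2\,\Pi(dx,dy),\qquad \cc(\eta):=\inf_\Pi{\rm cost}(\Pi).
$$
Let $G_1,G_2,\dots$ be independent standard normal variables, and put
$$
\Xi:=\frac{\gamma_1}{a\lambda_1}\sum_{k=1}^{n_1}G_k^2,\qquad Z:=\frac{1}{\lambda_1W_\infty^2}\sum_{k=1}^{n_1}H_k^2,
$$
where $Z$ is defined when $a>2\lambda_1$. Finally, set
$$
D:=d-\kappa,\qquad a_c:=\max\{D,2\}\,\lambda_1.
$$

\begin{thrm}\label{main}
In both models, the following statements hold under $\P^*$ as $t\to\infty$.
\begin{description}
\item[(1)] If $a>a_c$, then $e^{2\lambda_1t}\C_t\to Z$ in probability.
\item[(2)] If $D<2$, then
$$
N_t\,\C_t\stackrel{d}{\to}\sum_{k\ge1}\frac{\gamma_k\,G_k^2}{\lambda_k(2\lambda_k-a)}\quad\mbox{for }a<a_c,\qquad\quad
\frac{N_t}{\log N_t}\,\C_t\stackrel{d}{\to}\Xi\quad\mbox{for }a=a_c.
$$
\item[(3)] If $D=2$ and $a\le a_c$, then
$$
\frac{N_t}{\log N_t}\,\C_t\stackrel{d}{\to}\frac1{(4\pi)^{d/2}}+{\bf 1}_{\{a=a_c\}}\,\Xi.
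$$
\item[(4)] If $D>2$ and $a\le a_c$, then
$$
N_t^{2/D}\,\C_t\to\cc(\eta)+{\bf 1}_{\{a=a_c\}}\,W_\infty^{2/D}Z\quad\mbox{in probability}.
$$
\end{description}
Moreover, $0<Z<\infty$ almost surely when $a>2\lambda_1$, and $0<\cc(\eta)<\infty$ when $D>2$.
\end{thrm}

\begin{remark}{\rm
For branching Brownian motion with $d\ge2$ and $a<d\lambda_1$, the limit depends neither on the offspring law nor on the manifold. It is the constant $1/(4\pi)$ of \cite{AST} when $d=2$, and the Poisson transport cost of \cite{HS} when $d\ge3$. This includes the range $2\lambda_1<a<d\lambda_1$, where the lowest modes fluctuate exponentially more than those of an independent sample of the same size. The condition $a<d\lambda_1$ is sharp. For super-Brownian motion the logarithm appears in dimension four, with constant $1/(16\pi^2)$.}
\end{remark}

\begin{remark}{\rm
The theorem concerns the quadratic cost and convergence in probability or in distribution. We make no claim about other exponents or almost sure convergence. As for independent points, we have no closed formula for $\cc(\eta)$.}
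\end{remark}

\section{Preliminaries}

Below, $C$ is a finite constant that may change from line to line. We write $O_P$ and $o_P$ for orders of magnitude in probability.

If $\|\nu\|\ge1$, we split $\nu=\nu_1+\cdots+\nu_n$ with $n=\lceil\|\nu\|\rceil$. In model (B) the $\nu_i$ are unit atoms, and in model (S) they all equal $\nu/n$. Thus $1/2\le\|\nu_i\|\le1$. By the branching property, $X$ has the law of a sum of independent processes started from the $\nu_i$. We call these processes the {\it pieces} of $X$.

\subsection{Estimates on the modes of $X_t$}

\begin{lemma}\label{modes}
For each $\nu$ there is a constant $C$ such that, for all $k\ge1$ and $t\ge2$,
$$
\E_\nu\la\phi_k,X_t\ra^2\le C\times\begin{cases}
\lambda_k^{-\kappa/2}e^{at},&2\lambda_k>a,\\
te^{at},&2\lambda_k=a,\\
e^{2(a-\lambda_k)t},&2\lambda_k<a.
\end{cases}
$$
In particular, $\mu_t\to m$ weakly, in $\P^*$-probability.
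\end{lemma}
\textbf{Proof:} By \eqref{var}, the left side equals
$$
e^{2(a-\lambda_k)t}\hat\nu(k)^2+e^{at}\int_0^te^{(a-2\lambda_k)r}\la P_{t-r}\Gamma(\phi_k),\nu\ra\,dr.
$$
For $r\le t-1$ we have $\la P_{t-r}\Gamma(\phi_k),\nu\ra\le C\gamma_k$. By (c), the first term and the integral over $[t-1,t]$ contribute at most $C\lambda_k^Ce^{at}\max_{t-1\le r\le t}e^{(a-2\lambda_k)r}$. When $2\lambda_k>a$, both $\gamma_k/(2\lambda_k-a)$ and $\lambda_k^Ce^{a-2\lambda_k}$ are at most $C\lambda_k^{-\kappa/2}$. Only finitely many $k$ remain, so the bounds follow. They imply $\hat\mu_t(k)\to0$ in $\P^*$-probability for each $k\ge1$. \hfill$\Box$

\medskip
The next lemma is a special case of the central limit theorems of Ren, Song and Zhang, applied to linear combinations of eigenfunctions. For model (B), see \cite[Section 1.3]{RSZ1}. For model (S), see \cite{RSZ2}, or take the marginal at time zero in \cite[Theorem 1.1]{RSZ3}.

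\begin{lemma}\label{clt}
Under $\P^*$, as $t\to\infty$:
\begin{description}
\item[(1)] if $a<2\lambda_1$, then $\big(N_t^{1/2}\hat\mu_t(k)\big)_{1\le k\le k_0}\stackrel{d}{\to}\big(\sqrt{\gamma_k/(2\lambda_k-a)}\,G_k\big)_{1\le k\le k_0}$ for every $k_0$;
\item[(2)] if $a=2\lambda_1$, then $\big((N_t/t)^{1/2}\hat\mu_t(k)\big)_{1\le k\le n_1}\stackrel{d}{\to}\big(\sqrt{\gamma_1}\,G_k\big)_{1\le k\le n_1}$.
\end{description}
\end{lemma}

\begin{lemma}\label{positive}
If $a>2\lambda_1$, then $\P^*(H_1=0)=0$.
\end{lemma}
\textbf{Proof:} Consider an initial state $\nu'$ of mass in $[1/2,1]$. The martingale defining $H_1$ has total bracket
$$
\int_0^\infty e^{2(\lambda_1-a)r}\la\Gamma(\phi_1),X_r\ra\,dr\le C\sup_re^{-ar}N_r,
$$
which is bounded in $L^2$ uniformly in $\nu'$. In model (B), the expected sum of the fourth powers of its jumps is at most $C\int_0^\infty e^{(4\lambda_1-3a)r}dr<\infty$. The Burkholder--Rosenthal inequality therefore gives $\E_{\nu'}H_1^4\le C$. Since $p_r$ is bounded below for $r\ge1$, we also have
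$$
\Var_{\nu'}H_1=\int_0^\infty e^{(2\lambda_1-a)r}\la P_r\Gamma(\phi_1),\nu'\ra\,dr\ge1/C.
$$
Given $\F_t$, on $\{N_t\ge1\}$, the variable $e^{(a-\lambda_1)t}H_1$ is distributed as a sum of $\lceil N_t\rceil$ independent variables of this kind. By the Berry--Esseen theorem, $\P_\nu(H_1=0\mid\F_t)\le CN_t^{-1/2}$. Now let $t\to\infty$ and use L\'evy's zero--one law. \hfill$\Box$

\subsection{Large initial populations}

Call a sequence of initial states $\nu$ {\it equidistributed} if $\|\nu\|\to\infty$ and $\bar\nu:=\nu/\|\nu\|\to m$ weakly. We suppress the index of the sequence and write
\begin{equation}\label{notation}
N:=e^a\|\nu\|,\qquad g:=P_1\bar\nu,\qquad \bar X:=X_1/N,\qquad \zeta:=\bar X-g.
\end{equation}
Then $\E\bar X=g$, and $g\to1$ in $C^\infty(M)$. If $Y_1,\dots,Y_n$ are the states of the pieces at time one and $\bar Y_i:=Y_i-\E Y_i$, then $N\zeta=\sum_i\bar Y_i$. Each moment of $\|Y_i\|$ is bounded uniformly in $i$ and $\nu$.

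\begin{lemma}\label{onestep}
Along an equidistributed sequence, the following hold.
\begin{description}
\item[(1)] $N\E\la f,\zeta\ra^2\le C\|f\|_2^2$ for all smooth $f$.
\item[(2)] $\lambda_k^{\kappa/2}N\E\hat\zeta(k)^2$ is bounded for $k\ge1$, and it tends to $1$ as $\min\{k,N\}\to\infty$.
\item[(3)] If $D=2$, $q\ge2$ is an integer and $1/N\le s\le1$, then $\sup_x\E|P_s\zeta(x)|^q\le C_q(Ns)^{-q/2}$.
\end{description}
\end{lemma}
\textbf{Proof:} By \eqref{var},
$$
N\E\la f,\zeta\ra^2=\int_0^1e^{ar}\la\Gamma(P_rf),P_{1-r}\bar\nu\ra\,dr.
$$
For $r\ge1/2$ the integrand is at most $C\|P_{1/4}f\|_2^2$, which is $Ce^{-\lambda_k/2}$ when $f=\phi_k$. For $r\le1/2$ we have $P_{1-r}\bar\nu\to1$ uniformly. Thus (1) follows from $\int_0^\infty\|\nabla P_rf\|_2^2\,dr\le\|f\|_2^2/2$, and (2) follows from
$$
\gamma_k\int_0^{1/2}e^{(a-2\lambda_k)r}dr\sim\frac{\gamma_k}{2\lambda_k}\sim\lambda_k^{-\kappa/2}.
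$$

For (3), put $f:=p_s(x,\cdot)$, so that $\|P_rf\|_\infty\le C(r+s)^{-d/2}$ for $r\le1$. We claim that
\begin{equation}\label{piece}
\E\la f,Y_i\ra^j\le C_js^{1-j},\qquad j\ge1.
\end{equation}
In model (B) we have $d=2$, so $\la f,Y_i\ra^j\le(C\|Y_i\|/s)^{j-1}\la f,Y_i\ra$. Given the genealogical tree, the mean of $\la f,Y_i\ra$ is at most $\|Y_i\|\|P_1f\|_\infty\le C\|Y_i\|$. This gives \eqref{piece}.

In model (S) we have $d=4$, so $\int_0^1\|T_rf\|_\infty dr\le C/s$. By \eqref{loglap}, the $j$th cumulant of $\la f,Y_i\ra$ is $\la v_j(1),\nu_i\ra$, where $v_1(t)=T_tf$ and
$$
v_j(t)=\sum_{l=1}^{j-1}\binom jl\int_0^tT_{t-r}\big[v_l(r)v_{j-l}(r)\big]\,dr,\qquad j\ge2.
$$
By induction, $v_j(t)\le C_js^{1-j}T_tf$ for $t\le1$. So the $j$th cumulant is at most $C_js^{1-j}$, and expressing moments through cumulants gives \eqref{piece}.

Rosenthal's inequality now yields $\E|NP_s\zeta(x)|^q\le C_q\{(N/s)^{q/2}+Ns^{1-q}\}$. This implies (3), because $Ns\ge1$. \hfill$\Box$

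\medskip
Suppose now that $D>2$, and put $\ell:=N^{-1/D}$. For an orthonormal frame $\ee:\R^d\to T_zM$, define the chart $J_\ee(y):=\exp_z(\ell\,\ee y)$ on $\{|y|<r_0/\ell\}$, where $r_0$ is the injectivity radius of $M$. Let $\eta_N^\ee$ be $\ell^{-d}$ times the pull-back of $\bar X$ by $J_\ee$.

\begin{lemma}\label{local}
Let $D>2$. Along an equidistributed sequence, $\eta_N^\ee\stackrel{d}{\to}\eta$ in the vague topology, for every frame $\ee$.
\end{lemma}
\textbf{Proof:} In model (B), $N\ell^d=1$. So $\eta_N^\ee$ is a superposition of independent point processes, one for each piece. Each of them has mean $O(\ell^d)$ on a bounded set, and the total mean measure tends to Lebesgue measure. Let $B\subset M$ be a ball of radius $R\ell$, with $R$ fixed. The second factorial moments satisfy
\begin{align*}
\sum_i\E\big[Y_i(B)(Y_i(B)-1)\big]&=(\sigma^2+a)\int_0^1\la T_{1-r}[(T_r{\bf 1}_B)^2],\nu\ra\,dr\\
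&\le C\la T_1{\bf 1}_B,\nu\ra\int_0^1\min\{1,\ell^dr^{-d/2}\}\,dr=O(\ell^2).
\end{align*}
The Poisson limit theorem for null arrays (see \cite{Ka}) gives the assertion.

In model (S), $N\ell^d=\ell^2$. Let $f\in C_c^+(\R^d)$ and $f_N:=\ell^{-2}f\circ J_\ee^{-1}$, so that $\la f,\eta_N^\ee\ra=\la f_N,X_1\ra$. Let $V$ solve \eqref{loglap} with initial value $f_N$. Then
$$
0\le V_r\le T_rf_N\le C\ell^{d-2}r^{-d/2}\quad(0<r\le1),\qquad \la T_1f_N,\nu\ra\le C.
$$
For fixed $\tau>0$, Duhamel's formula gives
\begin{equation}\label{duh}
0\le\la T_{1-\tau\ell^2}V_{\tau\ell^2}-V_1,\nu\ra\le\la T_1f_N,\nu\ra\int_{\tau\ell^2}^1\|V_r\|_\infty\,dr\le C\tau^{1-d/2}.
\end{equation}
For $r\le\tau$, the functions $\ell^2V_{r\ell^2}$ are bounded by $C_\tau e^{-\rho(z,\cdot)^2/(C_\tau\ell^2)}$, by (a). They solve the rescaled integral form of \eqref{loglap}, in which the nonlinearity may therefore be replaced by a bounded Lipschitz function. Its Picard iteration converges uniformly in $N$. By (a) and (b), each iterate, read in the chart $J_\ee$, converges to the corresponding iterate for the equation in \eqref{eta}. Hence $\ell^2V_{\tau\ell^2}(J_\ee y)\to v(\tau,y)$. By dominated convergence,
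$$
\la T_{1-\tau\ell^2}V_{\tau\ell^2},\nu\ra=(1+o(1))\,N\int_MV_{\tau\ell^2}\,dm\to\int_{\R^d}v(\tau,y)\,dy.
$$
Letting $\tau\to\infty$ and using \eqref{duh}, we obtain $\la V_1,\nu\ra\to\Psi(f)$. \hfill$\Box$

\subsection{Transport estimates}

The functional $\W^2$ is subadditive under sums and mixtures of pairs of measures. By (a), every probability measure $\mu$ on $M$ satisfies
\begin{equation}\label{heat}
\W^2(\mu,P_s\mu)\le Cs.
\end{equation}
Peyre \cite{Pe} proved that measures $\mu,\mu'$ of equal mass on a connected Riemannian manifold satisfy
\begin{equation}\label{peyre}
\W(\mu,\mu')\le2\sup\Big\{\la f,\mu-\mu'\ra:\int|\nabla f|^2d\mu'\le1\Big\}.
\end{equation}
In particular, for a probability density $h\ge1/2$ on $M$,
\begin{equation}\label{sob}
\W^2(\mu,h)\le8\|\mu-h\|_{-1}^2.
\end{equation}

The next lemma separates a smooth density from an arbitrary remainder. Its case $\mu=h$ is the linearization used in \cite{CLPS,AST,AG}. As in \cite{AG}, the proof uses Moser's flow \cite{Mo}.

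\begin{lemma}\label{pyth}
There are constants $\delta_0,C>0$, depending only on $M$, with the following property. Let $u$ be smooth, with $\delta:=\|\nabla u\|_\infty+\|\nabla^2u\|_\infty\le\delta_0$, and put $h:=1-\Delta u$. Then $h\ge1/2$ and, for every probability measure $\mu$ on $M$,
$$
\Big|\W^2(\mu,m)-\W^2(\mu,h)-\|h\|_{-1}^2-2\la u,\mu-h\ra\Big|\le C\sqrt\delta\,\Big(\W^2(\mu,h)+\|h\|_{-1}^2\Big).
$$
\end{lemma}
\textbf{Proof:} We have $|h-1|\le d\delta$. The densities $1+r(h-1)$, $0\le r\le1$, solve the continuity equation with velocity $\nabla u/(1+r(h-1))$. So the time-one flow $\Phi$ of this field is a diffeomorphism carrying $m$ to $hm$.

Fix $y$ and put $y':=\Phi(y)$ and $v:=\nabla u(y')$. Along the trajectory from $y$ to $y'$, the covariant derivative of $\nabla u$ has norm at most $2\delta|\nabla u|$. Hence $y=-v+O(\delta|v|)$ in normal coordinates at $y'$. We claim that, for all $x\in M$,
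\begin{equation}\label{point}
\rho(x,y)^2=\rho(x,y')^2+|v|^2+2\big(u(x)-u(y')\big)+O(\sqrt\delta)\big(\rho(x,y')^2+|v|^2\big).
\end{equation}
Suppose first that $\rho(x,y')\le\sqrt\delta$, and let $w$ be the normal coordinate of $x$. On a ball of radius $C\sqrt\delta$, normal coordinates distort distances by a factor $1+O(\delta)$. Therefore
$$
\rho(x,y)^2=|w+v|^2+O(\delta)(|w|^2+|v|^2),\qquad u(x)-u(y')=v\cdot w+O(\delta|w|^2),
$$
and \eqref{point} follows. If $\rho(x,y')>\sqrt\delta$, then $|v|+\rho(y,y')\le C\sqrt\delta\,\rho(x,y')$ and $|u(x)-u(y')|\le\sqrt\delta\,\rho(x,y')^2$. So \eqref{point} holds in this case too.

The map $(x,y)\mapsto(x,\Phi(y))$ induces a bijection between couplings of $(\mu,m)$ and couplings of $(\mu,h)$. Under any of them, $|v|^2$ integrates to $\int|\nabla u|^2h\,dm=(1+O(\delta))\|h\|_{-1}^2$, and $u(x)-u(y')$ integrates to $\la u,\mu-h\ra$. Integrating \eqref{point} and taking infima proves the lemma. \hfill$\Box$

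\subsection{Stationary couplings}

Let $\chi_L$ be the centered Gaussian density on $\R^d$ with covariance $L^2I$, and define
$$
F_L(\eta):=\W^2\big(\chi_L\eta,\ \la\chi_L,\eta\ra\chi_L\big).
$$
The following lemma compares this windowed cost with the stationary cost. Comparisons of this type for sharp boundary conditions are the subject of \cite{HW}. We need a Gaussian window, for which we give a direct proof.

\begin{lemma}\label{window}
We have $\cc(\eta)>0$ and $\limsup_{L\to\infty}\E F_L(\eta)\le\cc(\eta)$.
\end{lemma}
\textbf{Proof:} We may assume $\cc(\eta)<\infty$. Let $\Pi$ be a stationary coupling of finite cost, and let $K_y(dw)$ be the conditional law of the displacement $w=x-y$ given $y$. By Lebesgue differentiation, $(K_y)$ can be chosen to be a measurable stationary field. The probability measure $\bar K:=\E K_0$ satisfies $\int|w|^2\bar K(dw)={\rm cost}(\Pi)$. If $f$ is $1$-Lipschitz with compact support $B$, then
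$$
\E\Big|\la f,\eta\ra-\int f\,dy\Big|\le\iint|f(y+w)-f(y)|\,dy\,\bar K(dw)\le2|B|\,{\rm cost}(\Pi)^{1/2}.
$$
Since $\eta$ is not deterministic, $\cc(\eta)>0$.

Let $b(y):=\int w\,K_y(dw)$, and let $\bar b$ be the conditional mean of $b(0)$ given the translation invariant $\sigma$-field. The image of $\Pi$ under $(x,y)\mapsto(x,y+\bar b)$ is a stationary coupling, and its cost is ${\rm cost}(\Pi)-\E|\bar b|^2$. We may therefore assume $\bar b=0$. The mean ergodic theorem then gives
\begin{equation}\label{erg}
\int\varphi(y)\,b(Ly)\,dy\to0\quad\mbox{in }L^2(\P),\quad\mbox{for every }\varphi\in L^1(\R^d).
\end{equation}

The plan $\chi_L(x)\Pi(dx,dy)$ has first marginal $\chi_L\eta$, and its expected cost is ${\rm cost}(\Pi)$. Write $\chi:=\chi_1$. After dilation by $1/L$, the second marginal of the plan has density
$$
\omega(y):=\int\chi(y+w/L)\,K_{Ly}(dw).
$$
Put $S(\omega):=\W^2(\omega,\|\omega\|\chi)$. By the triangle inequality, it suffices to prove $L^2\E S(\omega)\to0$.

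Split $\omega=\omega'+\omega''$ according to whether $|w|\le L$ or $|w|>L$. The functional $S$ is subadditive, and the product coupling shows that $S(\omega)\le\int(|y|^2+d)\,d\omega$. Hence
$$
\E S(\omega'')\le\int_{|w|>L}\big(2d+|w|^2/L^2\big)\bar K(dw)=o(L^{-2}).
$$
Next, $\omega'=(1+f)\chi$, where
$$
f(y):=\int A_L(y,w)\,K_{Ly}(dw),\qquad A_L(y,w):=e^{-y\cdot w/L-|w|^2/(2L^2)}{\bf 1}_{\{|w|\le L\}}-1.
$$
We have $LA_L(y,w)\to-y\cdot w$ and $|LA_L(y,w)|\le C|w|(1+|y|)e^{|y|}$. By Jensen's inequality and dominated convergence,
$$
\E\int\big|Lf(y)+y\cdot b(Ly)\big|^2\chi(y)\,dy\to0.
$$
Let $f_\alpha$, $\alpha\in\mathbb{N}_0^d$, be the coefficients of $f$ in the orthonormal Hermite basis of $L^2(\chi)$. The last display shows that $L^2\sum_\alpha\E f_\alpha^2$ is bounded. Together with \eqref{erg}, it shows that $L^2\E f_\alpha^2\to0$ for each $\alpha$. Consequently,
\begin{equation}\label{herm}
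L^2\,\E\Big[f_0^2+\sum_{\alpha\ne0}f_\alpha^2/|\alpha|\Big]\to0.
\end{equation}
If $f_0\ge-1/2$, then \eqref{peyre} gives $S(\omega')\le8\sum_{\alpha\ne0}f_\alpha^2/|\alpha|$. Otherwise $S(\omega')\le C\le4Cf_0^2$, because $1+f(y)\le e^{|y|}$. So \eqref{herm} gives $L^2\E S(\omega')\to0$. \hfill$\Box$

\section{Proof of the main result}

For $D\ge2$, the microscopic part of the cost is created during the last unit of time. We isolate it in the following proposition. Put
$$
(r_N,c_*):=\begin{cases}\big(N^{-1}\log N,\ (4\pi)^{-d/2}\big),&D=2,\\ \big(N^{-2/D},\ \cc(\eta)\big),&D>2.\end{cases}
$$

\begin{prop}\label{key}
Let $D\ge2$. Then $0<c_*<\infty$. Along an equidistributed sequence, with the notation \eqref{notation} and $\mu:=X_1/\|X_1\|$,
$$
\W^2(\mu,m)=(1+o_P(1))\big(\|g\|_{-1}^2+c_*r_N\big).
$$
\end{prop}

We begin with two observations that serve in both cases. By Lemma \ref{onestep}(1), $\hat\zeta(0)=O_P(N^{-1/2})$. In particular $\P_\nu(X_1=0)\to0$, and we ignore this event. We have
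\begin{equation}\label{theta}
\theta:=\mu-g=\frac{\zeta-\hat\zeta(0)g}{1+\hat\zeta(0)}.
\end{equation}
Let $u_g$ be the mean zero solution of $-\Delta u_g=g-1$. Then $u_g\to0$ in $C^2(M)$ and $\|u_g\|_2\le C\|g\|_{-1}$. Since $Nr_N\to\infty$, Lemma \ref{onestep}(1) and \eqref{theta} give
\begin{equation}\label{cross}
\la u_g,\theta\ra=O_P\big(N^{-1/2}\|g\|_{-1}\big)=o_P\big(\|g\|_{-1}^2+r_N\big).
\end{equation}

\subsection{The critical dimension}

\textbf{Proof of Proposition \ref{key} for $D=2$:} We smooth at two different times, as in \cite{AST,AG,TWZ}. Here $d\in\{2,4\}$ and $1+\kappa/2=d/2$. By (c),
\begin{equation}\label{weyl}
\sum_{k\ge1}\lambda_k^{-1-\kappa/2}e^{-\lambda_ks}\sim c_*\log(1/s),\qquad s\to0.
\end{equation}
Fix $\eps\in(0,1/2)$ and put
$$
s:=N^{\eps-1},\qquad h:=g+P_s\theta,\qquad u:=u_g+\int_s^\infty P_r\theta\,dr,
$$
so that $h=1-\Delta u$.

{\it Step 1: Linearization.} By (a) and Lemma \ref{onestep}(3) with $q$ large,
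$$
\|P_{s/2}\zeta\|_\infty\le Cs^{-d/(2q)}\|P_{s/4}\zeta\|_q=O_P(N^{-\eps/4}).
$$
By \eqref{theta}, the same bound holds for $P_{s/2}\theta$. So (a) yields
$$
\|\nabla u\|_\infty+\|\nabla^2u\|_\infty\le o(1)+C\log(1/s)\,\|P_{s/2}\theta\|_\infty=o_P(1).
$$
Define the quadratic form
$$
Q(\theta):=\sum_{k\ge1}w_k\hat\theta(k)^2,\qquad w_k:=\big(2e^{-\lambda_ks}-e^{-2\lambda_ks}\big)/\lambda_k\le1/\lambda_k.
$$
Expanding in eigenfunctions, we find
$$
\|h\|_{-1}^2+2\la u,\mu-h\ra=\|g\|_{-1}^2+2\la u_g,\theta\ra+Q(\theta),\qquad \|h\|_{-1}^2\le2\|g\|_{-1}^2+2Q(\theta).
$$
Lemma \ref{pyth} and \eqref{cross} therefore give
\begin{equation}\label{lin}
\W^2(\mu,m)=(1+o_P(1))\big(\|g\|_{-1}^2+Q(\theta)+\W^2(\mu,h)\big)+o_P(r_N).
\end{equation}

{\it Step 2: A law of large numbers for $Q$.} By Lemma \ref{onestep}(2) and \eqref{weyl},
$$
\E Q(\zeta)\sim(1-\eps)c_*r_N.
$$
Denoting the associated bilinear form by $Q(\cdot,\cdot)$, we have
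$$
N^2Q(\zeta)=\sum_iQ(\bar Y_i)+\sum_{i\ne j}Q(\bar Y_i,\bar Y_j).
$$
Let $\Sigma_i$ be the covariance operator of the square summable sequence $(\sqrt{w_k}\,\la\phi_k,\bar Y_i\ra)_{k\ge1}$, and let $\Sigma:=\sum_i\Sigma_i$. Then ${\rm tr}\,\Sigma=N^2\E Q(\zeta)\le CN\log N$, and $\|\Sigma\|\le CN$ by Lemma \ref{onestep}(1). The sum over $i\ne j$ is centered, and its variance is
$$
2\sum_{i\ne j}{\rm tr}(\Sigma_i\Sigma_j)\le2\,{\rm tr}(\Sigma^2)\le CN^2\log N.
$$
For the diagonal sum, note that $Q(\delta_x)\le2\int_s^\infty(p_r(x,x)-1)\,dr\le C/s$. Hence $Q(\bar Y_i)\le CN^{1-\eps}(1+\|Y_i\|)^2$. We split according to whether $\|Y_i\|\le N^{\eps/4}$ and use that all moments of $\|Y_i\|$ are bounded. This gives
$$
\sum_i\E Q(\bar Y_i)^2\le CN^{1-\eps/2}\,{\rm tr}\,\Sigma+C_\eps N=o(N^2).
$$
Thus $\Var\,Q(\zeta)=O(N^{-2}\log N)=o(r_N^2)$. Since $Q^{1/2}$ is a seminorm and $Q(g)$ is bounded, \eqref{theta} now implies
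\begin{equation}\label{lln}
Q(\theta)=\big((1-\eps)c_*+o_P(1)\big)r_N.
\end{equation}

{\it Step 3: The remaining scales.} We have $P_{1/N}\mu-h=(P_{1/N}-P_s)\theta+(P_{1/N}g-g)$, and the last term is $O(1/N)$ uniformly. By \eqref{heat}, \eqref{sob} and \eqref{theta}, with probability tending to one,
$$
\W(\mu,h)\le3\|(P_{1/N}-P_s)\zeta\|_{-1}+O_P(N^{-1/2}).
$$
By Lemma \ref{onestep}(2) and \eqref{weyl},
$$
\E\|(P_{1/N}-P_s)\zeta\|_{-1}^2\le\frac CN\sum_{k\ge1}\frac{e^{-2\lambda_k/N}-e^{-2\lambda_ks}}{\lambda_k^{1+\kappa/2}}\le C(\eps+o(1))\,r_N,
$$
where $C$ does not depend on $\eps$. Therefore $\limsup\P_\nu(\W^2(\mu,h)>\sqrt\eps\,r_N)\le C\sqrt\eps$. We combine this with \eqref{lin} and \eqref{lln}, and let $\eps\to0$. \hfill$\Box$

\subsection{High dimensions}

\textbf{Proof of Proposition \ref{key} for $D>2$:} Recall that $\ell=N^{-1/D}$, so $r_N=\ell^2$. Put $\xi_N:=\ell^{-1}\W(\mu,g)$. By Lemma \ref{pyth} with $u=u_g$, by \eqref{cross}, and since $\cc(\eta)>0$, it suffices to show that
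\begin{equation}\label{goal}
\cc(\eta)<\infty\qquad\mbox{and}\qquad\xi_N^2\to\cc(\eta)\quad\mbox{in probability}.
\end{equation}

{\it Step 1: Scales larger than $\ell$.} Fix $L\ge1$ and put $s:=L^2\ell^2/2$. Both $N^{-1/2}$ and $\|P_{2s}g-g\|_{-1}$ are $o(\ell)$. So \eqref{sob} and \eqref{theta} give, with probability tending to one,
\begin{equation}\label{large}
\W(P_{2s}\mu,g)\le3\|P_{2s}\zeta\|_{-1}+o_P(\ell).
\end{equation}
By Lemma \ref{onestep}(2) and (c),
\begin{equation}\label{tail}
\E\|P_{2s}\zeta\|_{-1}^2\le\frac CN\sum_{k\ge1}\frac{e^{-4\lambda_ks}}{\lambda_k^{1+\kappa/2}}\le CN^{-1}s^{1-D/2}\le C\ell^2L^{2-D},
\end{equation}
with $C$ independent of $L$. Together with \eqref{heat}, this shows that $(\xi_N)$ is tight.

{\it Step 2: Lower bound.} Suppose that $\P_\nu(\xi_N^2\le A)\ge p>0$ along a subsequence. We will show that $\cc(\eta)\le A$. By Step 1, this proves $\cc(\eta)<\infty$. It also proves
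\begin{equation}\label{lower}
\P_\nu\big(\xi_N^2\le\cc(\eta)-\eps\big)\to0\quad\mbox{for every }\eps>0.
\end{equation}

Condition on $\{\xi_N^2\le A\}$ and choose measurably an optimal coupling $\Lambda$ of $\mu$ and $g$. Independently, choose $z$ with law $m$ and a uniform orthonormal frame $\ee$ at $z$. Let $\Pi_N$ be $\ell^{-d}$ times the pull-back of $\Lambda$ by $J_\ee\times J_\ee$. For a bounded Borel set $B\subset\R^d$, integration over $z$ in polar coordinates around $x$ gives
\begin{equation}\label{avg}
\P\big(x\in J_\ee(B)\big)=(1+o(1))\,\ell^d|B|,\quad\mbox{uniformly in }x\in M.
\end{equation}
Hence the mean measures of $\Pi_N$ are locally bounded. Along a further subsequence, $(\Pi_N,\eta_N^\ee)$ converges in distribution, in the vague topology, to a pair $(\Pi,\eta')$. We check that $\Pi$ is a stationary coupling for $\eta$ of cost at most $A$.

By Markov's inequality, $\Lambda$ gives mass at most $A/R^2$ to the pairs at distance greater than $R\ell$. By \eqref{avg}, those of these pairs with an endpoint in $J_\ee(B)$ have expected rescaled mass at most $C|B|A/R^2$. So no mass is lost from the marginals in the limit. Since $\|\bar X\|\to1$ in probability and $g\to1$ uniformly, the marginals of $\Pi$ are $\eta'$ and Lebesgue measure. Fatou's lemma and \eqref{avg} give
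$$
\E\int_{\R^d\times[0,1)^d}|x-y|^2\,\Pi(dx,dy)\le A.
$$

For $w\in\R^d$, let $\ee^w$ be the parallel transport of $\ee$ along the geodesic $\exp_z(r\ell\,\ee w)$, $0\le r\le1$. This horizontal flow preserves the Liouville measure on the orthonormal frame bundle, so $\ee^w$ has the same law as $\ee$. Moreover, $J_\ee^{-1}J_{\ee^w}(y)\to y+w$ locally uniformly in $y$ and uniformly in $\ee$. Thus $\Pi$ is stationary, and so is $\eta'$.

Finally, by Lemma \ref{local}, the law of $\eta'$ is at most $p^{-1}$ times the law of $\eta$. A stationary law that is absolutely continuous with respect to an ergodic law is equal to it. So $\eta'$ has the law of $\eta$, and $\cc(\eta)\le A$.

{\it Step 3: Upper bound.} We localize by subadditivity, as in \cite{GT,MT}, taking the heat kernel as the partition of unity. Since
$$
\bar X=\int_Mp_s(z,\cdot)\bar X\,m(dz),\qquad P_{2s}\bar X=\int_MP_s\bar X(z)\,p_s(z,\cdot)\,m(dz),
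$$
we have
$$
\ell^{-2}\W^2(\bar X,P_{2s}\bar X)\le\int_M\Theta_z\,m(dz),\qquad \Theta_z:=\ell^{-2}\W^2\big(p_s(z,\cdot)\bar X,\ P_s\bar X(z)\,p_s(z,\cdot)\big).
$$
Fix $z$ and a frame $\ee$ at $z$. By (b) and Lemma \ref{local}, the measure $p_s(z,\cdot)\bar X$, read in the chart $J_\ee$, converges vaguely in distribution to $\chi_L\eta$. Define
$$
U_z:=\int_M\big(1+\ell^{-2}\rho(z,x)^2\big)\,p_s(z,x)\,\bar X(dx).
$$
Because $\E\bar X=g$, (a) shows that the expected contribution of $\{\rho(z,x)>R\ell\}$ to $U_z$ tends to zero as $R\to\infty$, uniformly in $N$ and $z$. So the masses and second moments converge jointly with the measures. It follows that
$$
\Theta_z\stackrel{d}{\to}F_L(\eta),\qquad U_z\stackrel{d}{\to}U:=\int(1+|y|^2)\chi_L(y)\,\eta(dy).
$$
Also $\E U_z\to1+dL^2=\E U$, since $\eta$ has intensity one. Hence $U_z$ is uniformly integrable. The product coupling gives $\Theta_z\le C_LU_z$. Therefore $\E\Theta_z\to\E F_L(\eta)$, and $\E\Theta_z$ is bounded uniformly in $N$ and $z$. By dominated convergence,
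\begin{equation}\label{small}
\limsup_{N\to\infty}\ell^{-2}\,\E\W^2(\bar X,P_{2s}\bar X)\le\E F_L(\eta).
\end{equation}

Put $\xi_{N,L}:=\ell^{-1}\big(\W(\bar X,P_{2s}\bar X)+3\|P_{2s}\zeta\|_{-1}\big)$. The triangle inequality and \eqref{large} give $\xi_N\le\xi_{N,L}+o_P(1)$. By \eqref{tail}, \eqref{small} and Lemma \ref{window},
$$
\limsup_{L\to\infty}\limsup_{N\to\infty}\E\xi_{N,L}\le\cc(\eta)^{1/2}.
$$
On the other hand, \eqref{lower} implies $\E(\cc(\eta)^{1/2}-\xi_{N,L})^+\to0$ for each $L$. Consequently
$$
\lim_{L\to\infty}\limsup_{N\to\infty}\E\big(\xi_{N,L}-\cc(\eta)^{1/2}\big)^+=0.
$$
This and \eqref{lower} prove \eqref{goal}. \hfill$\Box$

\subsection{Proof of Theorem \ref{main}}

The assertions about $Z$ and $\cc(\eta)$ follow from Lemma \ref{positive} and Proposition \ref{key}. From now on, $O_P$ and $o_P$ refer to $\P^*$, under which $N_t\sim W_\infty e^{at}$. Define
$$
S_t:=\frac1{\lambda_1}\sum_{k=1}^{n_1}\hat\mu_t(k)^2,\qquad
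R_t:=\begin{cases}e^{-2\lambda_1t},&a>2\lambda_1,\\ N_t^{-1}\log N_t,&a=2\lambda_1,\\ N_t^{-1},&a<2\lambda_1.\end{cases}
$$
By the definition of $H_k$, by Lemma \ref{clt}(2), and since $\log N_t\sim at$,
\begin{equation}\label{first}
S_t/R_t\to Z\ \mbox{ a.s.}\quad\mbox{if }a>2\lambda_1,\qquad S_t/R_t\stackrel{d}{\to}\Xi\quad\mbox{if }a=2\lambda_1.
\end{equation}

{\it The case $D<2$.} Fix $k_0\ge1$ and apply Lemma \ref{pyth} with $u:=\sum_{k=1}^{k_0}\hat\mu_t(k)\phi_k/\lambda_k$. Then $\la u,\mu_t-h\ra=0$, and $\delta=o_P(1)$ by Lemma \ref{modes}. Using \eqref{sob}, we get, with probability tending to one,
\begin{equation}\label{low}
\C_t=(1+o_P(1))\Big(\sum_{k=1}^{k_0}\frac{\hat\mu_t(k)^2}{\lambda_k}+\W^2(\mu_t,h)\Big),\qquad
\W^2(\mu_t,h)\le\frac8{N_t^2}\sum_{k>k_0}\frac{\la\phi_k,X_t\ra^2}{\lambda_k}.
\end{equation}
Since $D<2$, (c) gives $\sum_{k\ge1}\lambda_k^{-1-\kappa/2}<\infty$.

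If $a\ge2\lambda_1$, take $k_0=n_1$. By Lemma \ref{modes}, $\W^2(\mu_t,h)=o_P(R_t)$, and the result follows from \eqref{first}. If $a<2\lambda_1$, the last sum in \eqref{low} has mean at most $Ce^{at}\sum_{k>k_0}\lambda_k^{-1-\kappa/2}$. So $N_t\W^2(\mu_t,h)$ tends to zero in probability when we let $t\to\infty$ and then $k_0\to\infty$. The result follows from Lemma \ref{clt}(1). The limiting series converges almost surely because its mean is finite.

{\it The case $D\ge2$.} Put $g_t:=P_1\mu_{t-1}$. We first show that
\begin{equation}\label{sum}
\C_t=(1+o_P(1))\big(\|g_t\|_{-1}^2+c_*r_{N_t}\big).
\end{equation}
Since $e^aN_{t-1}/N_t\to1$, we may replace $N_t$ here by $e^aN_{t-1}$. Let $B_t$ be the event that the ratio of $\C_t$ to the resulting bracket differs from one by more than a given $\eps>0$. By Lemma \ref{modes}, every sequence of times tending to infinity has a subsequence along which $X_{t-1}$ is equidistributed, $\P^*$-almost surely. Along this subsequence, the Markov property and Proposition \ref{key} give $\P_\nu(B_t\mid\F_{t-1})\to0$, $\P^*$-almost surely. Since $\P_\nu(W_\infty>0\mid\F_{t-1})\to{\bf 1}_{\{W_\infty>0\}}$ in $L^1$, we obtain
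$$
\P_\nu(B_t,\,W_\infty>0)=\E_\nu\big[\P_\nu(B_t\mid\F_{t-1});\,W_\infty>0\big]+o(1)\to0.
$$
This proves \eqref{sum}.

Next, $\|g_t\|_{-1}^2=\sum_{k\ge1}e^{-2\lambda_k}\hat\mu_{t-1}(k)^2/\lambda_k$. If $a<2\lambda_1$, this is $O_P(R_t)$ by Lemma \ref{modes}. If $a\ge2\lambda_1$, the same lemma shows that it equals $e^{-2\lambda_1}S_{t-1}+o_P(R_t)$. In that case $e^{-2\lambda_1}R_{t-1}/R_t\to1$, so \eqref{first} gives
$$
\|g_t\|_{-1}^2/R_t\to Z\ \mbox{ in probability}\quad\mbox{if }a>2\lambda_1,\qquad \|g_t\|_{-1}^2/R_t\stackrel{d}{\to}\Xi\quad\mbox{if }a=2\lambda_1.
$$
It remains to compare the two terms in \eqref{sum}. Almost surely under $\P^*$,
$$
\frac{R_t}{r_{N_t}}\to\begin{cases}
0,&a<a_c,\\
1,&a=a_c,\ D=2,\\
W_\infty^{2/D},&a=a_c,\ D>2,\\
\infty,&a>a_c.
\end{cases}
$$
Substituting these limits into \eqref{sum} gives (1), (3) and (4). \hfill$\Box$

\end{document}
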